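\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ch}{\operatorname{ch}}

\title{A short derivation of the relations\\ in singular instanton homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kronheimer and Mrowka determined the singular instanton homology, with local
coefficients, of the trivial braid and of the simplest torus braid on an odd
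number of strands in $S^1\times S^2$. We give a simpler proof of their result,
in which no moduli space of non-flat instantons is identified and no
orientation is computed. A cobordism argument gives the first correction to the
Mumford relations up to unknown rational constants. One algebraic identity then
forces the values of these constants, and the same identity supplies an
induction on the number of strands. The rest is a count of dimensions.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Background}

Take a link in a closed oriented $3$-manifold, and suppose that some closed
oriented surface meets it an odd number of times. Giving the link cone angle
$\pi$ produces an orbifold $Z$, which has a singular instanton homology
\cite{KM-yaft}. Holonomy along the link defines a system of local coefficients
over $\cR=\Q[\tau^{\pm1}]$. We write $I(Z)$ for the instanton homology with
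these coefficients.

Let $n=2m+1\ge3$, and let $C$ be the $2$-sphere with $n$ orbifold points. We are
concerned with two examples: the product $Z_n=S^1\times C$, and the mapping torus
$Z_{n,1}$ of the rotation of $C$ through $2\pi/n$. In each case the sphere $C$
gives an operator $\alpha$ and an involution $\epsilon$ on the instanton
homology, and its orbifold points give operators $\delta_1,\dots,\delta_n$. On
$I(Z_{n,1})$ the $\delta_i$ are all equal. Put
$R=\cR[\epsilon]/(\epsilon^2-1)$. Then $I(Z_n)$ and $I(Z_{n,1})$ are modules
over
\[
 \cA_n=R[\alpha,\delta_1,\dots,\delta_n]/(\delta_i^2-\delta_l^2)_{i,l}
 \qquad\text{and}\qquad \bar\cA=R[\alpha,\delta]
\]
respectively, and the problem is to identify these modules.

The first calculation of this type was Mu\~noz's, for the product of a circle
and a smooth surface \cite{Munoz1,Munoz2}. Street computed $I(Z_n)$ at $\tau=1$
\cite{Street,Street-thesis}, and Xie and Zhang studied orbifold surfaces of
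higher genus \cite{XZ}. The problem with local coefficients was solved by
Kronheimer and Mrowka \cite{KM}. As far as we know, theirs has been the only
proof. The purpose of this paper is to give a simpler one.

\subsection{Statement of the result}

The answer is expressed through an $m\times(m+1)$ matrix $S$ over $\bar\cA$.
Index its columns by the integers $j\equiv1\pmod4$ with $|j|\le n$, and its rows
by the integers $k\equiv3\pmod4$ with $|k|\le n-2$. Writing
$B_k=\alpha+k\delta/2$, define $S$ by its action on a column vector $g=(g_j)$:
\begin{equation}\label{eq:S}
\begin{aligned}
 (Sg)_k={}&(B_k-m\delta)\,g_{k+2}-(B_k+m\delta)\,g_{k-2}\\
 &+\tfrac12\epsilon\tau^{-k-2}\bigl((k-n+2)\,g_{-k-4}-(k+1)\,g_{-k}\bigr)\\
 &+\tfrac12\epsilon\tau^{-k+2}\bigl((k+n-2)\,g_{-k+4}-(k-1)\,g_{-k}\bigr).
\end{aligned}
\end{equation}
Whenever a subscript is out of range, its coefficient is zero. This is the
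matrix of \cite[section 6.3]{KM}, whose indices $h,h'$ are related to ours by
$j=2h-n$ and $k=2h'-n+2$. For example, when $n=5$,
\[
S=\begin{pmatrix}
 -\alpha-\frac32\delta-2\epsilon\tau^{-1}&\alpha-\frac52\delta+\epsilon\tau^3&\epsilon\tau^3\\[3pt]
 -\epsilon(2\tau^{-5}+\tau^{-1})&-\alpha-\frac72\delta+3\epsilon\tau^{-1}&\alpha-\frac12\delta
\end{pmatrix}.
\]
Let $\bar J_n\subset\bar\cA$ be the ideal generated by the $m\times m$ minors of
$S$, and let $\bar J_1=(1)$.

\begin{theorem}[Kronheimer--Mrowka]\label{thm:knot}
There is an isomorphism of $\bar\cA$-modules $I(Z_{n,1})\cong\bar\cA/\bar J_n$.
This module is free over $\cR$, of rank $m(m+1)$. The two minors obtained by
deleting the columns $j=1$ and $j=-3$ already generate $\bar J_n$.
\end{theorem}

For $Z_n$, consider the sign vectors $\sigma\in\{\pm1\}^n$ whose sum $n(\sigma)$
is positive. If $\sigma$ has $f$ negative entries, so that $n(\sigma)=n-2f$, let
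$\iota_\sigma:\cA_n\to\bar\cA$ be the $\cR$-algebra map
\[
 \alpha\mapsto\alpha,\qquad \delta_i\mapsto\sigma_i\delta,\qquad
 \epsilon\mapsto(-1)^f\epsilon .
\]

\begin{theorem}[Kronheimer--Mrowka]\label{thm:link}
There is an isomorphism of $\cA_n$-modules $I(Z_n)\cong\cA_n/J_n$, where
\[
 J_n=\bigcap_{n(\sigma)>0}\iota_\sigma^{-1}\bigl(\bar J_{n(\sigma)}\bigr).
\]
This module is free over $\cR$, of rank $2^{n-3}(n-1)$.
\end{theorem}

In geometric terms, $I(Z_{n,1})$ is the coordinate ring of a determinantal curve
$D_n$, and $I(Z_n)$ is the coordinate ring of a scheme-theoretic union of copies
of the curves $D_{n(\sigma)}$.

\begin{remark}
The sign of the operator $\epsilon$ depends on an orientation convention.
Changing it only exchanges the two eigenspaces. We do not track this one sign,
but normalize it for each $n$ in section~\ref{sec:constants}. The factor
$(-1)^f$ does not appear in the arXiv version of \cite{KM}; it is discussed in
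section~\ref{sec:sign}.
\end{remark}

We keep the plan of \cite{KM}: deform the Mumford relations, find the subleading
terms, and recover the lower terms from a matrix of syzygies. The matrix itself
is taken from \cite{KM} and verified here. The simplification comes in three
places.

First, the subleading terms are found in \cite{KM} by locating a wall,
describing the instantons of action $1/4$ as stable parabolic bundles on a
complex surface, and matching degeneracy loci in two moduli spaces. We use only
the fact that these instantons are cobordant to links of reducibles. That leaves
one unknown constant for each relation. The constants are then forced by
Kronheimer's formula for $\delta_i^2$, once each strand is given its own
variable $\tau_i$.

Second, the identity \eqref{eq:key} that forces the constants also lowers $n$ by
$2$. It replaces the finger-move cobordisms of \cite{KM}. The resulting
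dimension count leads to the minors directly, without Hilbert schemes.

Third, once the relations are known, the skein exact triangles split for reasons
of dimension. So we need not enumerate the flat connections on $Z_{n,1}$ or
examine any gradings.

\subsection{Outline}

Section~\ref{sec:review} lists the general properties of instanton homology that
we use. Section~\ref{sec:ordinary} treats the ordinary cohomology of the
representation variety. The main step is in section~\ref{sec:instanton}, where
the subleading terms are determined. Section~\ref{sec:ideals} is pure algebra
and proves Theorem~\ref{thm:link}. Theorem~\ref{thm:knot} follows in
section~\ref{sec:braids}, and section~\ref{sec:further} contains two remarks.

\section{Instanton homology with local coefficients}\label{sec:review}

\subsection{Conventions}

We follow the conventions of \cite[sections 4 and 5]{KM}. An orbifold connection
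is carried by a rank-$2$ bundle $E$, with a line subbundle $L_i$ along the
$i$th component $\Sigma_i$ of the oriented singular set. The line $L_i$ has
parabolic weight $1/4$, and the quotient $Q_i=E/L_i$ has weight $-1/4$. For a
family of connections, the $2$-dimensional classes that define our operators are
\[
 \delta_i=\tfrac12\bigl(c_1(Q_i)-c_1(L_i)\bigr)/[\mathrm{pt}],\qquad
 \alpha=-\tfrac14p_1^{\mathrm{orb}}/[C]=\hat\alpha+\tfrac12\sum_i\delta_i,
\]
where $\hat\alpha=-\frac14p_1(\operatorname{ad}E)/[C]$. We give $\alpha$ and
$\delta_i$ degree $1$.

For $Z_n$ we allow coefficients in any integral domain $\Lambda\supset\Q$ with
chosen units $\tau_1,\dots,\tau_n$, one for each strand
\cite[section 3.9]{KM-yaft}. On a closed $4$-dimensional orbifold whose singular
components $\Sigma_i$ have trivial normal bundles, an instanton is then counted
with weight
\[
 \tau^\nu=\prod_i\tau_i^{\nu_i},\qquad
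 \nu_i=\bigl(c_1(L_i)-c_1(Q_i)\bigr)[\Sigma_i].
\]
Three choices of $\Lambda$ occur: the \emph{universal} ring
$\Q[\tau_1^{\pm1},\dots,\tau_n^{\pm1}]$; the ring $\cR$, with all $\tau_i=\tau$;
and $\C$, with all $\tau_i$ equal to one non-zero number. For other links we use
only the last two.

\subsection{The properties that we use}

The following standard facts are also inputs to \cite{KM}. We write $M$ for the
variety of flat connections on $C$. It is a closed orientable manifold of
dimension $2n-6$.

\begin{itemize}
\item[(a)] \emph{Functoriality} \cite{KM-yaft,KM-unknot}. The operators
$\alpha$, $\delta_i$ and $\epsilon$ commute. The last is defined by the product
cobordism with $w_2$ dual to $[C]$, and $\epsilon^2=1$. The operators are
compatible with change of coefficients and with the maps induced by oriented
link cobordisms in $[0,1]\times S^1\times S^2$.

\item[(b)] \emph{Kronheimer's relation} \cite[Proposition 4.1]{Kr}. If $\beta$
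is the operator of the $4$-dimensional point class, then
\[
 \delta_i^2+\beta=\gamma_i,\qquad\text{where }\gamma_i=\tau_i^2+\tau_i^{-2}.
\]
The two terms of $\gamma_i$ count the two kinds of bubble at the point that
defines $\delta_i$. These bubbles change $\nu_i$ by $\pm2$ and leave the other
$\nu_l$ alone, which is why the formula holds with a separate variable for each
strand. (Compare \cite[sections 2.3 and 7.4]{KM}.)

\item[(c)] \emph{The Morse--Bott spectral sequence}
\cite{Street-thesis}, \cite[section 2.4]{XZ}. The Chern--Simons functional of
$Z_n$ is Morse--Bott. Its critical set is two copies of $M$, along which the
local system is trivial. So there is a spectral sequence from
$H_*(M;\Lambda)^{\oplus2}$ to $I(Z_n)$. For one strand there are no flat
connections, and $I(Z_1)=0$.

\item[(d)] \emph{Gluing} \cite{KM-gtes,KM-yaft}. The orbifold $X=S^2\times C$ is
a union of two copies of $D^2\times C$. They define an element $\one\in I(Z_n)$
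and a map $\one^\dagger:I(Z_n)\to\Lambda$. For a monomial $x$ in $\alpha$ and the
$\delta_i$, the quantities $\one^\dagger(x\one)$ and
$\one^\dagger(\epsilon x\one)$ are the weighted Donaldson invariants of $X$, for
$w_2=0$ and for $w_2$ dual to $[C]$ respectively. They are computed with a
generic metric having a long neck along $Z_n$. The moduli spaces of action
$\kappa$ have dimension $8\kappa+2n-6$, with $\kappa\in\frac12\Z$ in the first
case and $\kappa\in\frac14+\frac12\Z$ in the second. A bubble carries action at
least $1/2$.

\item[(e)] \emph{The skein triangle} \cite[section 6]{KM-unknot}; see
\cite{KM-BN,DS} for local coefficients. A link and its two smoothings at a
crossing fit into an exact triangle of instanton homology groups, whose maps are
induced by the saddle cobordisms.
\end{itemize}

\section{The ordinary cohomology ring}\label{sec:ordinary}

\subsection{Generators and dimension}

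Let $A_n=\Q[\alpha,\delta_1,\dots,\delta_n]/(\delta_i^2-\delta_l^2)_{i,l}$, and
let $H=H^*(M;\Q)$, graded by half the usual degree. The top degree of $H$ is
$2m-2$. We need the following part of \cite[Theorem 1.1]{Street}, which builds
on \cite{Boden,BR}.

\begin{proposition}\label{prop:street}
The natural map $A_n\to H$ is onto, and it is an isomorphism in degrees less
than $m$.
\end{proposition}

By Poincar\'e duality, the dimension $N$ of $H$ is
$\dim A_n^{\le m-1}+\dim A_n^{\le m-2}$. Now $A_n$ is free over
$\Q[\alpha,\delta_1^2]$ on the square-free monomials in the $\delta_i$. Such a
monomial of degree $f\le m$ contributes to $N$ the number of pairs $(a,c)$ of
non-negative integers with $a+c\le m-1-f$: even $c$ come from the first summand
and odd $c$ from the second. Hence
\begin{equation}\label{eq:N}
 N=\sum_{f=0}^m\binom nf\binom{m-f+1}{2}
  =\sum_{n(\sigma)>0}\frac{n(\sigma)^2-1}{8}=2^{n-4}(n-1).
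\end{equation}
The last step holds because the average of $n(\sigma)^2$ is $n$.

\subsection{The Mumford relations}

Define
\[
 P_k(B)=\frac1{k!}\prod_{r=0}^{k-1}\bigl(B+(k-1-2r)\delta\bigr),
 \qquad P_0=1,\quad P_{-1}=0 .
\]
These polynomials are even in $\delta$, so they make sense in $A_n$, where any
$\pm\delta_i$ can serve as $\delta$. Comparing factors gives
\begin{equation}\label{eq:shift}
 k\,P_k(B\pm\delta)=(B\pm k\delta)\,P_{k-1}(B),
\end{equation}
and therefore
\begin{equation}\label{eq:diff}
 P_k(B+\delta)-P_k(B-\delta)=2\delta\,P_{k-1}(B).
\end{equation}
Let $\cS_n$ be the set of $s\in\{\pm1\}^n$ with $\sum s_i\equiv1\pmod4$. For
$s\in\cS_n$ put
\[
 B_{\pm s}=\alpha\pm\tfrac12\sum_is_i\delta_i,\qquad
 w_s=P_m(B_s),\qquad v_s=P_{m-1}(B_{-s}).
\]
The next lemma is Mumford's argument \cite{AB}, as used in \cite{XZ,KM}. The
product formula is due to \cite{KM}; we obtain it by locating the roots.

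\begin{lemma}\label{lem:mumford}
Each $w_s$ vanishes in $H$.
\end{lemma}

\begin{proof}
The manifold $M$ parametrizes stable parabolic bundles $E$ of degree $0$
\cite{MS}. Define $d\in\Z$ by $d+\frac14\sum s_i=\frac14$. Let $E'\subset E(-d)$
be the sheaf of sections that take values in $L_i$ at the points where
$s_i=+1$. A non-zero section of $E'$ would give a subbundle of $E$ of parabolic
degree at least $1/4$, contrary to stability. So the spaces $H^1(E')$ form a
vector bundle $V$ on $M$.

Twisting by a rational line bundle from $M$ does not affect the vanishing of
Chern classes above the rank, so we may suppose $c_1(E)=0$. If $\omega$
generates $H^2(C)$, then
\[
 \ch E=2\cosh\delta-\hat\alpha\,\omega\,\frac{\sinh\delta}{\delta},\qquad
 \ch Q_i=\cosh\delta+\delta_i\frac{\sinh\delta}{\delta}.
\]
Grothendieck--Riemann--Roch now gives
\[
 \ch V=\sum_{s_i=+1}\ch Q_i-2(1-d)\cosh\delta+\hat\alpha\frac{\sinh\delta}{\delta}
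      =(m-1)\cosh\delta+B_s\frac{\sinh\delta}{\delta}.
\]
Thus $V$ has rank $m-1$, and $c_m(V)=0$. On the other hand, $c_m(V)$ is a
universal form of degree $m$ in $B=B_s$ and $\delta$, with leading term
$B^m/m!$. This form vanishes when $B=(m-1-2r)\delta$ with $0\le r\le m-1$,
because the Chern character is then $(m-1-r)e^\delta+re^{-\delta}$, that of a sum
of $m-1$ line bundles. So the form is $P_m(B)$.
\end{proof}

For $x\in A_n$, write $x[s]$ for the value of $x$ at the point $\alpha=1/2$,
$\delta_i=s_i$. Given $s\in\cS_n$ and two indices $i\ne l$, we define three more
elements $s',t,t'$ of $\cS_n$ by the following table.
\begin{equation}\label{eq:table}
\begin{array}{c|ccc}
 &\text{entry }i&\text{entry }l&\text{other entries}\\ \hline
 s & s_i& s_l&\text{those of }s\\
 s'&-s_i&-s_l&\text{those of }s\\
 t & s_i&-s_l&\text{those of }-s\\
 t'&-s_i& s_l&\text{those of }-s
\end{array}
\end{equation}
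Starting from $s'$ in place of $s$ turns $(s,s',t,t')$ into $(s',s,t',t)$.
Starting from $t$ turns it into $(t,t',s,s')$.

\begin{lemma}\label{lem:w}
Let $s\in\cS_n$.
\begin{itemize}
\item[(i)] We have $w_s[s]=2^m$, and $w_s[r]=0$ for every other $r\in\cS_n$.
\item[(ii)] In $A_n$ we have $w_t-w_{t'}=(s_i\delta_i-s_l\delta_l)\,v_s$.
\item[(iii)] There is a non-zero $\lambda_s\in\Q$ such that
$\int_Mv_sx=\lambda_s\,x[s]$ for all homogeneous $x\in A_n$ of degree $m-1$.
\end{itemize}
\end{lemma}

\begin{proof}
If $r$ and $s$ differ in $2c$ places, then $0\le c\le m$ and $B_s[r]=m+1-2c$.
At $\delta=1$ this is a root of $P_m$ unless $c=0$, and $P_m(m+1)=2^m$. This
proves (i).

Since $B_t=B_{-s}+s_i\delta_i$, the identity \eqref{eq:shift} gives
\[
 m\,w_t=(B_{-s}+m s_i\delta_i)\,v_s .
\]
The same holds with $t'$ and $l$ in place of $t$ and $i$, and subtracting gives
(ii).

By Lemma~\ref{lem:mumford}, the displayed formula also shows that $v_s$ is
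annihilated in $H$ by the $n$ linear forms $B_{-s}+ms_i\delta_i$. These forms are
independent, and they vanish at the point $(1/2,s)$. So they generate the ideal
of the line through that point. Hence $\int_Mv_sx=0$ whenever $x[s]=0$, which
gives the formula in (iii). Finally, $v_s\ne0$ in $H$ by
Proposition~\ref{prop:street}, so $\lambda_s\neq0$ by Poincar\'e duality.
\end{proof}

\section{The deformed relations}\label{sec:instanton}

\subsection{Existence of the deformation}

Put $R_\Lambda=\Lambda[\epsilon]/(\epsilon^2-1)$. By (a) and (b), the homology
$I(Z_n)$ with coefficients in $\Lambda$ is a module over
\[
 \cA_\Lambda=R_\Lambda[\alpha,\delta_1,\dots,\delta_n]\big/
 \bigl(\delta_i^2-\delta_l^2-\gamma_i+\gamma_l\bigr)_{i,l}.
\]
This algebra is free over $R_\Lambda$ on the monomials that are square-free in
$\delta_2,\dots,\delta_n$. We use this basis to identify it with
$R_\Lambda\otimes A_n$ as a module. A product of homogeneous elements, of total
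degree $d$, then agrees with their product in $R_\Lambda\otimes A_n$ up to terms
of degree at most $d-2$.

Let $J\subset\cA_\Lambda$ be the annihilator of $\one$, and define
\[
 \Phi:\cA_\Lambda\to R_\Lambda,\qquad
 \Phi(x)=\one^\dagger(x\one)+\epsilon\,\one^\dagger(\epsilon x\one).
\]
This map is $R_\Lambda$-linear and vanishes on $J$. The instantons of action $0$
on $X$ are the flat connections, which form a regular copy of $M$. So by (d),
with $M$ suitably oriented, a homogeneous $x\in A_n$ satisfies
\begin{equation}\label{eq:Phi0}
 \Phi(x)=0\quad(\deg x<2m-2),\qquad\qquad \Phi(x)=\int_Mx\quad(\deg x=2m-2).
\end{equation}
The following argument is Mu\~noz's \cite{Munoz1}.

\begin{proposition}\label{prop:cyclic}
The module $I(Z_n)$ is isomorphic to $\cA_\Lambda/J$, and it is free of rank $N$
over $R_\Lambda$. No non-zero element of $J$ has degree less than $m$. For each
$s\in\cS_n$ there is a unique $W_s\in J$ with $\deg(W_s-w_s)<m$.
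\end{proposition}

\begin{proof}
Choose homogeneous $x_1,\dots,x_N\in A_n$ that give a basis of $H$, and
homogeneous $x_1^*,\dots,x_N^*$ that give the dual basis. By \eqref{eq:Phi0}, the
matrix $\Phi(x_ax_b^*)$ is triangular with ones on the diagonal, when the basis
is ordered by degree. So the $x_a\one$ are a basis for a free direct summand of
$I(Z_n)$, of rank $2N$ over $\Lambda$.

The spectral sequence (c) starts from $\Lambda^{2N}$. Its first non-zero
differential, if there were one, would lower the rank. So it degenerates, and
$I(Z_n)$ is free of rank $2N$ over $\Lambda$. The summand is therefore the whole
module. The $x_a$ of degree less than $m$ are a basis for $A_n^{\le m-1}$ by
Proposition~\ref{prop:street}, so $J$ contains nothing non-zero in these degrees.

Now write $w_s\one=\sum r_ax_a\one$ and put $W_s=w_s-\sum r_ax_a$. If
$\deg x_b\ge m$, then $\deg x_b^*\le m-2$, and $\Phi(w_sx_b^*)=0$ by
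\eqref{eq:Phi0} and Lemma~\ref{lem:mumford}. Triangularity then gives $r_a=0$
whenever $\deg x_a\ge m$.
\end{proof}

By uniqueness, the $W_s$ for any $\Lambda$ are specializations of those for the
universal ring. We use the universal ring for the rest of this section.

\subsection{Instantons of action $1/4$}

The next proposition is a weak form of Donaldson's wall-crossing formula
\cite{Donaldson}. The idea of starting from a metric for which the moduli space
is empty comes from \cite{Munoz2} and \cite[section 5.3]{KM}. We do not need to
know which walls are crossed, in which direction, or whether the reducibles on
them are regular.

\begin{proposition}\label{prop:localize}
There are rational numbers $\mu_s$ such that, for all homogeneous $x\in A_n$ of
degree $2m-1$,
\[
 \Phi(x)=\epsilon\sum_{s\in\cS_n}\mu_s\,\tau^{-s}\,x[s].
\]
\end{proposition}

\begin{proof}
By (d), we have $\Phi(x)=\epsilon\sum_\nu\tau^\nu\langle x,[M_\nu]\rangle$. Here
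$M_\nu$ is the moduli space on $X$ with action $1/4$, with $w_2$ dual to $[C]$,
and with the given value of $\nu$. The action is too small for a bubble, so these
spaces are compact, and remain so over a path of metrics.

Join the given metric by a generic path to one with a long neck along
$S^2\times S^1$, where $S^1$ is a small circle in $C$. On this neck $w_2\ne0$, so
there is no flat connection there. The moduli spaces are therefore empty at the
far end of the path.

Away from reducibles, the parametrized moduli space is an oriented manifold
\cite{DK,KM-gtes}. (Solutions with non-abelian holonomy in $O(2)$ do not occur.
Their curvature would give a non-zero anti-invariant class in $H^2$ of a
connected double cover $S^2\times\tilde C$, and there is no such class.) After
removing small neighborhoods of the finitely many reducibles, we obtain a
cobordism from $M_\nu$ to the union of their links.

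Consider a reducible, $E=F\oplus F'$. Put $s_i=+1$ if $L_i=F$ along $\Sigma_i$,
and $s_i=-1$ otherwise. Let $y$ and $z$ be the degrees of the orbifold line
bundle $\xi=F\otimes F'^{-1}$ on $S^2$ and on $C$. Then $y$ is an odd integer, and
$z\in2\Z+\frac12\sum s_i$ is half an odd integer. The action is $-yz/2=1/4$.
After exchanging $F$ and $F'$ if necessary, we therefore have $y=-1$ and
$z=1/2$. It follows that $s\in\cS_n$ and $\nu=-s$.

Over the link of this reducible, the universal adjoint bundle is the sum of a
trivial real line and an orbifold line bundle with first Chern class
$u+c_1(\xi)$, where $u$ is a $2$-dimensional class on the link
\cite[section 5.1]{DK}. So on the link $\alpha=-u/4$ and $\delta_i=-s_iu/2$, and
$x$ restricts to $x[s]\,(-u/2)^{2m-1}$.

Thus $\langle x,[M_\nu]\rangle$ is zero unless $\nu=-s$ for some $s\in\cS_n$. In
that case it is $x[s]$ times a rational number independent of $x$.
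\end{proof}

\begin{corollary}\label{cor:shape}
There are rational numbers $q_s$ such that, with $e_s=q_s\epsilon\tau^{-s}$,
\[
 W_s=w_s+e_sv_s+(\text{terms of degree at most }m-2).
\]
\end{corollary}

\begin{proof}
Let $y_s$ be the part of $W_s$ of degree $m-1$. For $x\in A_n$ homogeneous of
degree $m-1$, the proposition and Lemma~\ref{lem:w}(i) give
\[
 0=\Phi(W_sx)=2^m\mu_s\,\epsilon\tau^{-s}x[s]+\int_My_sx .
\]
The pairing on $A_n$ in degree $m-1$ is non-degenerate, by
Proposition~\ref{prop:street}. So Lemma~\ref{lem:w}(iii) shows that
$y_s=-(2^m\mu_s/\lambda_s)\,\epsilon\tau^{-s}v_s$.
\end{proof}

\subsection{Determining the constants}\label{sec:constants}

\begin{proposition}\label{prop:key}
With the notation of \eqref{eq:table}, we have an identity in $\cA_\Lambda$,
\begin{equation}\label{eq:key}
 (s_i\delta_i-s_l\delta_l)(W_s-W_{s'})=(e_s-e_{s'})(W_t-W_{t'}).
\end{equation}
Moreover, the $q_s$ are all equal, and their common value is $\pm1$.
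\end{proposition}

\begin{proof}
Put $a=s_i\delta_i$ and $b=s_l\delta_l$. Applying Lemma~\ref{lem:w}(ii) to $t$,
to $s$ and to $s'$, we find that in $A_n$
\[
 (a-b)(w_s-w_{s'})=(a^2-b^2)v_t=0,\qquad (a-b)v_s=(a-b)v_{s'}=w_t-w_{t'} .
\]
So the two sides of \eqref{eq:key} agree in degrees $m+1$ and $m$. Their
difference is an element of $J$ of degree less than $m$, and is therefore zero.

Write $U=W_s-W_{s'}$ and $V=W_t-W_{t'}$. The identity \eqref{eq:key}, for $s$ and
for $t$, says that
\[
 (a-b)U=(e_s-e_{s'})V,\qquad (a+b)V=(e_t-e_{t'})U .
\]
In $\cA_\Lambda$ we have $(a+b)(a-b)=\gamma_i-\gamma_l$. The leading term of $U$
is a non-zero element of $A_n$, by Lemma~\ref{lem:w}(i). Hence
\[
 (e_s-e_{s'})(e_t-e_{t'})=\gamma_i-\gamma_l .
\]
Written out, this is
\[
 q_sq_t\,\tau_i^{-2s_i}+q_{s'}q_{t'}\,\tau_i^{2s_i}
 -q_sq_{t'}\,\tau_l^{-2s_l}-q_{s'}q_t\,\tau_l^{2s_l}
 =\tau_i^2+\tau_i^{-2}-\tau_l^2-\tau_l^{-2}.
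\]
So each of the four products equals $1$, and in particular $q_s=q_{s'}$. Any two
elements of $\cS_n$ are related by a sequence of changes of two signs. The $q_s$
therefore have a common value, and its square is $1$.
\end{proof}

We now fix the sign of $\epsilon$ so that the common value is $+1$. Then
$e_s=\epsilon\tau^{-s}$, and
\begin{equation}\label{eq:W}
 W_s=w_s+\epsilon\tau^{-s}v_s+(\text{terms of degree at most }m-2).
\end{equation}

\section{Identifying the ideals}\label{sec:ideals}

From now on all the $\tau_i$ equal $\tau$. Until the end of the proof of
Theorem~\ref{thm:link}, we work over the field $\K=\Q(\tau)$ and treat $\epsilon$
as a number, $+1$ or $-1$.

\subsection{Ideals in two variables}

The following lemma is an elementary case of the Hilbert--Burch theorem, which
plays the same role in \cite[section 6.2]{KM}. Let $\Delta_j$ be the minor of $S$
obtained by deleting column $j$. The signs are taken to alternate, so that
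$S\Delta=0$. When $\delta=0$, the linear part of $S$ is $\alpha$ times a
bidiagonal matrix with entries $-1$ and $1$. So we can also arrange that each
$\Delta_j$ has coefficient $1$ on $\alpha^m$. For $n=1$ we put $\Delta_1=1$.

\begin{lemma}\label{lem:minors}
Let $n=2m+1\ge1$. Suppose that an ideal $\mathfrak a\subset\K[\alpha,\delta]$
contains, for each $j\equiv1\pmod 4$ with $|j|\le n$, an element
\[
 G_j=P_m(B_j)+\epsilon\tau^{-j}P_{m-1}(B_{-j})+(\text{terms of degree at most }m-2).
\]
Then $\mathfrak a$ has codimension at most $\binom{m+1}2$. If equality holds,
then $m!\,G_j=\Delta_j$, and these elements generate $\mathfrak a$.
\end{lemma}

\begin{proof}
The case $m=0$ is trivial, so let $m\geq1$. At $\delta=1$, the $P_m(B_j)$ are
$m+1$ equally spaced translates of a polynomial of degree $m$. Their successive
differences have degrees $m,m-1,\dots,0$. So the $P_m(B_j)$ span the forms of
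degree $m$, and the quotient by the ideal $(G_j)$ is spanned by the
$\binom{m+1}2$ monomials of lower degree. This gives the bound. If equality
holds, then $\mathfrak a=(G_j)$, and $\mathfrak a$ contains no non-zero
polynomial of degree less than $m$.

We check that $(SG)_k$ has degree less than $m$. Its part of degree $m+1$ is
\[
 (B_k-m\delta)P_m(B_k+\delta)-(B_k+m\delta)P_m(B_k-\delta),
\]
which vanishes by \eqref{eq:shift}. Its part of degree $m$ is a combination of
$\epsilon\tau^{-k-2}$ and $\epsilon\tau^{-k+2}$. For any number $c$,
\eqref{eq:shift} gives
\[
 (m+c)P_m(B+\delta)-c\,P_m(B-\delta)=\bigl(B+(m+2c)\delta\bigr)P_{m-1}(B).
\]
Take $B=B_{-k-2}$ and $c=(k-n+2)/2$. Then $B+(m+2c)\delta=B_k-m\delta$, and the
identity says that the coefficient of $\epsilon\tau^{-k-2}$ is zero. Take
$B=B_{-k+2}$ and $c=(k-1)/2$. Then $B+(m+2c)\delta=B_k+m\delta$, and the identity
says that the coefficient of $\epsilon\tau^{-k+2}$ is zero.

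In the case of equality we conclude that $SG=0$. Since $S$ has rank $m$, it
follows that $\Delta=\rho\,G$ for some rational function $\rho$. The $G_j$ have
no common factor, because their leading forms span all forms of degree $m$. So
$\rho$ is a polynomial, and comparing leading terms gives $\rho=m!$.
\end{proof}

\subsection{Lowering the number of strands}

By a \emph{system of type $(n,\epsilon)$} we mean a family $(W_s)_{s\in\cS_n}$ in
$\K\otimes A_n$ that has the form \eqref{eq:W} and satisfies all the identities
\eqref{eq:key}, with $e_s=\epsilon\tau^{-s}$. The notion is unchanged by
permuting the indices $1,\dots,n$. Let $\pi:A_n\to A_{n-2}$ fix
$\alpha,\delta_1,\dots,\delta_{n-2}$ and send $\delta_{n-1}$ and $\delta_n$ to
$\delta_1$ and $-\delta_1$. The next lemma is an algebraic substitute for the
finger-move relations of \cite[section 6.4]{KM}, where the same differences of
generators appear.

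\begin{lemma}\label{lem:descent}
If $n\ge3$ and $(W_s)$ is a system of type $(n,\epsilon)$, then the $\K$-span of
the $\pi(W_s)$ contains a system of type $(n-2,-\epsilon)$.
\end{lemma}

\begin{proof}
For $r\in\cS_{n-2}$, use \eqref{eq:key} with $s=(-r,+,+)$ and $(i,l)=(n-1,n)$.
After applying $\pi$, it becomes
\[
 2\delta_1\,\pi\bigl(W_{(-r,+,+)}-W_{(-r,-,-)}\bigr)
 =\epsilon\tau^{r}(\tau^{-2}-\tau^2)\,\pi\bigl(W_{(r,+,-)}-W_{(r,-,+)}\bigr).
\]
The scalar on the right is invertible in $\K$. So the span contains an element
$W'_r$ with
\[
 2\delta_1W'_r=\pi\bigl(W_{(r,+,-)}-W_{(r,-,+)}\bigr).
\]
Note that $\delta_1$ is not a zero-divisor in $A_{n-2}$. Since
$\pi(B_{(r,\pm,\mp)})=B_r\pm\delta_1$, the identity \eqref{eq:diff} gives
\[
 W'_r=P_{m-1}(B_r)-\epsilon\tau^{-r}P_{m-2}(B_{-r})+(\text{terms of degree at most }m-3).
\]
This is \eqref{eq:W} for the type $(n-2,-\epsilon)$.

Now let $i,l\le n-2$. Subtract the identity \eqref{eq:key} for $s=(r,-,+)$ from
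the one for $s=(r,+,-)$, apply $\pi$, and cancel $2\delta_1$. The last two entries
of $t$ and $t'$ are opposite to those of $s$, so the right-hand side acquires a
minus sign. The result is \eqref{eq:key} for the $W'_r$, with $-\epsilon$ in
place of $\epsilon$.
\end{proof}

\subsection{The ideal for $Z_n$}

\begin{proof}[Proof of Theorem~\ref{thm:link}]
Let $J\subset\cA_n$ be the ideal of Proposition~\ref{prop:cyclic} for
$\Lambda=\cR$. That proposition and \eqref{eq:N} give the statements about
freeness and rank. It remains to show that $J=J_n$.

Extend scalars to $\K$ and fix $\epsilon=\pm1$. Then $\cA_n/J$ becomes a
$\K$-algebra $T$ of dimension $N$. For $n(\sigma)=n-2f>0$, let
$T_\sigma=\K[\alpha,\delta]/\mathfrak a_\sigma$ be the quotient of $T$ obtained by
setting $\delta_i=\sigma_i\delta$.

After a permutation of the indices, this substitution consists of $f$
applications of $\pi$, followed by setting the remaining $\delta_i$ equal to
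$\delta$. By Lemma~\ref{lem:descent}, the ideal $\mathfrak a_\sigma$ therefore
satisfies the hypothesis of Lemma~\ref{lem:minors}, with $n-2f$ and
$(-1)^f\epsilon$ in place of $n$ and $\epsilon$. Hence
\begin{equation}\label{eq:bound}
 \dim T_\sigma\le\binom{m-f+1}2 .
\end{equation}

In particular $T_\sigma=0$ when $n(\sigma)=1$. A maximal ideal of $T$ that
contained $\delta_1$ would contain every $\delta_i$, and would give a non-zero
quotient of every $T_\sigma$. So $\delta_1$ is invertible in $T$. The elements
$\delta_i/\delta_1$ have square $1$, and splitting $T$ into their common
eigenspaces gives
\[
 T=\prod_{n(\sigma)>0}T_\sigma .
\]
By \eqref{eq:N}, the right-hand sides of \eqref{eq:bound} add up to $\dim T$. So
equality holds in \eqref{eq:bound} for every $\sigma$. By Lemma~\ref{lem:minors},
$\mathfrak a_\sigma$ is the ideal of minors for $n-2f$ and $(-1)^f\epsilon$. This
holds for both values of $\epsilon$, so $J\otimes\K=J_n\otimes\K$.

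The case $\sigma=(1,\dots,1)$ gives two further conclusions. The first is that
\begin{equation}\label{eq:Wbar}
 m!\,W_s\big|_{\delta_1=\dots=\delta_n=\delta}=\Delta_j\quad\text{in }\bar\cA,
 \qquad j=\textstyle\sum s_i .
\end{equation}
The second is that $\bar\cA/\bar J_n$ has rank $m(m+1)$ over $\cR$. By
\eqref{eq:Wbar}, this module is spanned over $R$ by the monomials of degree less
than $m$, so it is free. The same is true for every smaller odd $n$.

The module $\cA_n/J_n$ embeds in a product of these free modules. Thus
$\cA_n/J_n$ and $\cA_n/J$ are both torsion-free over $\cR$, and the equality
$J\otimes\K=J_n\otimes\K$ implies $J=J_n$.
\end{proof}

\section{The torus braid}\label{sec:braids}

We pass from $Z_n$ to $Z_{n,1}$ through the same chain of braids as
\cite[section 3.5]{KM}. For $k+l$ odd and $l\ge1$, let $Y_{k,l}$ be the closure in
$S^1\times S^2$ of the following braid: $k$ straight strands, placed beside $l$
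strands braided by the product $b_1b_2\cdots b_{l-1}$ of the standard generators.
Let $Y_{k,0}$ be $Z_k$ with a split unknot added. Thus $Y_{n-1,1}=Z_n$ and
$Y_{0,n}=Z_{n,1}$. The handedness of the crossings does not affect $Y_{0,n}$,
because a half-turn of $S^2$ about an equatorial axis reverses the direction of
the rotation.

Let $l\ge2$. The oriented smoothing of the crossing $b_1$ gives $Y_{k+1,l-1}$.
The other smoothing gives $Y_{k,l-2}$, after removing a kink if $l\ge3$. Choosing
the handedness appropriately, we obtain from (e) exact sequences
\begin{equation}\label{eq:skein}
 \cdots\to I(Y_{k,l-2})\to I(Y_{k+1,l-1})\xrightarrow{\ F_k\ }I(Y_{k,l})
 \to I(Y_{k,l-2})\to\cdots .
\end{equation}
Let $F:I(Z_n)\to I(Z_{n,1})$ be the composite of the $F_k$ for $k+l=n$. It is
induced by a connected oriented surface, so it is a module map in which every
$\delta_i$ acts on the target as $\delta$. By \eqref{eq:Wbar}, its image is a
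quotient of $\bar\cA/\bar J_n$.

\begin{proposition}\label{prop:onto}
Take coefficients in $\C$, with $\tau$ any non-zero complex number. Then $F$ is
onto, and $\dim I(Z_{n,1})=m(m+1)$.
\end{proposition}

\begin{proof}
Put $d(k,l)=2^{k-2}(l^2+k-1)$. Then
\[
 d(k+1,l-1)=d(k,l)+d(k,l-2),\qquad d(n-1,1)=2N,\qquad d(0,n)=m(m+1).
\]
Along with the proposition we prove that $\dim I(Y_{k,l})\le d(k,l)$, by
induction on the odd number $n=k+l$.

For $l=0$, the skein triangle at a kink in $Z_k$ gives
$\dim I(Y_{k,0})\le2\dim I(Z_k)$. The right-hand side is $d(k,0)$, by
Proposition~\ref{prop:cyclic} and (c). Together with $I(Z_1)=0$, this settles
$n=1$.

For $n\ge3$, take sums over $k+l=n$ with $l\ge2$. By \eqref{eq:skein} and the
inductive hypothesis,
\[
\begin{aligned}
 2N-m(m+1)\le\dim\ker F&\le\sum\dim\ker F_k\le\sum\dim I(Y_{k,l-2})\\
 &\le\sum d(k,l-2)=2N-m(m+1).
\end{aligned}
\]
The first inequality holds because $\dim I(Z_n)=2N$ and the image of $F$ has
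dimension at most $m(m+1)$. So equality holds throughout. In each sequence
\eqref{eq:skein} the first map is then injective, and hence $F_k$ is onto. It
follows, by descending induction on $k$, that $\dim I(Y_{k,l})=d(k,l)$ for all
$l\ge1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:knot}]
With coefficients in $\cR$, define
\[
 \psi:\bar\cA/\bar J_n\to I(Z_{n,1}),\qquad x\mapsto x\,F(\one).
\]
For any non-zero complex value of $\tau$, consider the composite
\[
 (\bar\cA/\bar J_n)\otimes_\cR\C\xrightarrow{\ \psi\otimes1\ }
 I(Z_{n,1})\otimes_\cR\C\longrightarrow I(Z_{n,1};\C).
\]
It is an isomorphism by Proposition~\ref{prop:onto}. The second map is injective
by the universal coefficient theorem, so $\psi\otimes1$ is an isomorphism. The
cokernel of $\psi$ is finitely generated and vanishes at every value of $\tau$,
so it is zero. A transcendental value of $\tau$ shows that the kernel is
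torsion. The kernel is therefore zero too, because $\bar\cA/\bar J_n$ is free.

For the last assertion, take $|k|\le n-4$. In the equation $(S\Delta)_k=0$, the
minor $\Delta_j$ with $|j|=|k|+4$ has a unit as its coefficient, and the other
minors that occur have $|j|\le|k|+2$. By induction on $|j|$, every $\Delta_j$ lies
in the ideal generated by $\Delta_1$ and $\Delta_{-3}$.
\end{proof}

\section{Concluding remarks}\label{sec:further}

\subsection{Generators, and several variables}

Street's theorem says also that the kernel of $A_n\to H$ is generated by
$2^{n-1}$ elements of degree $m$. The $2^{n-1}$ elements $w_s$ are independent by
Lemma~\ref{lem:w}(i), so they too generate this kernel. It follows that
$\cA_\Lambda/(W_s)$ is spanned over $R_\Lambda$ by $N$ elements, and hence that
the $W_s$ generate $J$. This applies to the universal ring $\Lambda$. In that
case \eqref{eq:W} is the form of the relations anticipated in
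\cite[section 7.4]{KM}.

\subsection{The sign of $\epsilon$}\label{sec:sign}

With $S$ as in \eqref{eq:S} for every $n$, the factor $(-1)^f$ in $\iota_\sigma$
cannot be omitted. To see this, put $\tau=\epsilon=1$ and $\delta_i=0$. For $n=5$
every relation $2W_s$ becomes $(\alpha+3)(\alpha-1)$, while for $n=3$ both minors
become $\alpha+1$. The second polynomial divides the first only after the sign of
$\epsilon$ is changed in one of them. Replacing $\epsilon$ by $(-1)^m\epsilon$ for
each $n$ removes the factor from $\iota_\sigma$ and puts $(-1)^m$ into the last
two lines of \eqref{eq:S}. The curves $D_n$ are unaffected, apart from the labels
$\epsilon=\pm1$ on their two halves.

\end{document}
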